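\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,cite}
\usepackage[margin=0.95in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\lo}{\underline{e}}
\newcommand{\up}{\overline{e}}

\title{Tight additive errors for eccentricities in $\delta$-hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $\delta$-hyperbolic if all its vertices $u,v,x,y$ satisfy
$d(u,v)+d(x,y)\le\max\{d(u,x)+d(v,y),\,d(u,y)+d(v,x)\}+2\delta$.
Dragan and Guarnera showed that, without knowing $\delta$, one can estimate all eccentricities of such a graph from below with error $2\delta$ and from above with error $4\delta+1$. This takes $O(\delta m)$ time on a graph with $n$ vertices and $m$ edges. This paper lowers the error from above to $2\delta$ with a Las Vegas algorithm running in $O(m^{3/2}\log n)$ time, and to $2\delta+1$ in $O(m\sqrt n\log n)$ time. The original errors are obtained in $O(m\log n)$ expected time for every $\delta$. In linear time, the error of an eccentricity approximating spanning tree is lowered from $6\delta$ to $(4+\epsilon)\delta+1$, and the error for the radius from $3\delta$ to $2\delta$. In $O(m\sqrt n\log^2 n)$ expected time, the error for the radius drops to $(3\delta+1)/2$. The paper also shows that no spanning tree can guarantee an error below $4\delta-10$, and that approximating all eccentricities with an error below $2\delta$ requires $\Omega(n/(\delta^2\log n))$ single-source distance queries.
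\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges. The \emph{eccentricity} of a vertex $v$ is $e_G(v)=\max_{u\in V}d(u,v)$. The smallest eccentricity is the radius $rad(G)$, and the largest is the diameter $diam(G)$. A breadth-first search (BFS) from every vertex finds all eccentricities in $O(nm)$ time, which is too slow for large networks. Many such networks have small Gromov hyperbolicity $\delta$~\cite{Gromov,AADr}. This motivates fast algorithms whose additive error depends only on $\delta$.

An estimate $\hat e$ has \emph{left-sided error} $\alpha$ if $e_G(v)-\alpha\le\hat e(v)\le e_G(v)$ for all $v$. It has \emph{right-sided error} $\alpha$ if $e_G(v)\le\hat e(v)\le e_G(v)+\alpha$ for all $v$. Dragan and Guarnera~\cite[Theorems 6--8]{DG} obtained, in $O(\delta m)$ time, left-sided error $2\delta$ and a spanning tree whose eccentricities have right-sided error $4\delta+1$. Their linear time tree has error $6\delta$. They point out that adding $2\delta$ to the left-sided estimate would give right-sided error $2\delta$, but that computing $\delta$ is far more expensive than the problem at hand. We show that this error can be reached without knowing $\delta$.

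\subsection{Our contribution}
Our main result is Theorem~\ref{th:main}. It computes, for every vertex $v$, an interval of length at most $2\delta$ that contains $e_G(v)$. The method is to cover $G$ by few disks, each centered at the middle of a shortest path and just large enough to contain that path.

The table lists this and our other algorithms. None of them is given $\delta$, and $k\ge1$ is an integer parameter. A star marks a Las Vegas algorithm: its output is always correct, and its time bound holds in expectation and with high probability.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ll|lll|}
\hline
 & \multicolumn{2}{c|}{known~\cite{DG,DDHV}} & \multicolumn{3}{c|}{this paper}\\
task & error & time & error & time & \\
\hline
right-sided & $4\delta+1$ & $O(\delta m)$ & $2\delta$ & $O(m^{3/2}\log n)^*$ & Thm.~\ref{th:main}\\
 & & & $2\delta+1$ & $O(m\sqrt n\log n)^*$ & Thm.~\ref{th:main}\\
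 & & & $4\delta+1$ & $O(m\log n)^*$ & Thm.~\ref{th:lens}\\
\hline
left-sided & $2\delta$ & $O(\delta m)$ & $2\delta$ & $O(m\log n)^*$ & Thm.~\ref{th:lens}\\
\hline
spanning tree & $6\delta+1-k$, $k\le 2\delta$ & $O(km)$ & $4\delta+\max\{1,\lfloor 2\delta/k\rfloor\}$ & $O(km)$ & Thm.~\ref{th:tree}\\
\hline
radius & $3\delta$ & $O(m)$ & $2\delta$ & $O(m)$ & Thm.~\ref{th:rad}\\
 & $2\delta$ & $O(\delta m)$ & $(3\delta+1)/2$ & $O(m\sqrt n\log^2n)^*$ & Thm.~\ref{th:rad}\\
\hline
\end{tabular}
\end{center}

For small $\delta$, the algorithm of Theorem~\ref{th:main} is slower than those of~\cite{DG}. Section~\ref{sec:lower} shows that some polynomial slowdown is unavoidable for algorithms that see the graph only through single-source distance queries. For fixed $\delta$, right-sided error $4\delta-10$ already requires $n^{\Omega(1)}$ queries if the estimates must be upper bounds on every graph. An error below $2\delta$, on either side, requires $\Omega(n/(\delta^2\log n))$ queries even when $\delta$ is known. These two bounds use no complexity hypothesis, but they apply only to this query model.

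Finally, we construct $\delta$-hyperbolic graphs in which every spanning tree has error at least $4\delta-10$. Thus the coefficient $4$, which Theorem~\ref{th:tree} approaches in linear time, is best possible for trees. We do not know whether the coefficient $3/2$ for the radius can be lowered.

\subsection{Related Works}
Fast approximations of the diameter and the radius of $\delta$-hyperbolic graphs originate in the work of Chepoi et al.~\cite{CDEHV}, who also proved $diam(G)\ge2rad(G)-4\delta-1$. The known radius bounds in the table appear in the work of Dragan, Ducoffe, Habib and Viennot~\cite{DDHV}. For graphs with $\tau$-thin triangles, Chepoi et al.~\cite{CDHVA} built a spanning tree with error $2\tau$ in $O(\tau m)$ time. To our knowledge, $\min\{4\delta+1,2\tau\}$ has remained the best right-sided error in terms of these parameters when they are not given. Later exact algorithms, such as those of~\cite{DDG,CCDDV}, assume more structure, for example the Helly property.

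In general graphs, about $\sqrt n$ or $\sqrt m$ searches give multiplicative approximations of the diameter and the eccentricities~\cite{ACIM,RV,CLRSTV}; see~\cite{BRSVW,KRQV} for later work. The errors there grow with the diameter. Shrinking a set by repeated sampling is a standard technique in the spirit of Clarkson~\cite{Clarkson}, and it was applied to the radius in~\cite{Ducoffe,DDHV}. Our query model is the one-to-all distance model of~\cite{DDHV}.

Earlier hardness results for these problems are conditional, mostly on the Strong Exponential Time Hypothesis~\cite{RV,BRSVW}, whose refutation was recently announced (see~\cite{Chukhin}). We do not use that hypothesis, although Section~\ref{sec:two} starts from an incidence graph of a set family, as does the reduction of Roditty and Vassilevska Williams~\cite{RV}.

\section{Preliminaries}
We consider finite connected graphs with at least two vertices, without weights or orientations, and write $e(v)$ for $e_G(v)$. Let $F(v)=\{u:d(u,v)=e(v)\}$ and $I(x,y)=\{c:d(x,c)+d(c,y)=d(x,y)\}$. For a vertex or a vertex set $K$, the \emph{disk} $D(K,r)$ consists of the vertices within distance $r$ of $K$. A \emph{middle vertex} of $x,y$ is a vertex $c\in I(x,y)$ with $\min\{d(x,c),d(y,c)\}=\lfloor d(x,y)/2\rfloor$. The Appendix collects the notation.

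A graph is \emph{$\delta$-hyperbolic} if all vertices $u,v,x,y$ satisfy
\begin{equation}\label{eq:four}
d(u,v)+d(x,y)\le\max\{d(u,x)+d(v,y),\ d(u,y)+d(v,x)\}+2\delta .
\end{equation}
Let $(y|v)_x=\frac12(d(x,y)+d(x,v)-d(y,v))$. We need only one property of graphs with $\tau$-thin triangles (\emph{$\tau$-thin graphs}): if $c\in I(x,y)$, $c'\in I(x,v)$ and $d(x,c)=d(x,c')\le(y|v)_x$, then $d(c,c')\le\tau$. The smallest admissible values of the two parameters satisfy $\delta\le\tau\le4\delta$ (see~\cite{DG}).

The facts in the first lemma are known; the short proofs are included for completeness.

\begin{lemma}[\cite{CDEHV,CDHVA,DG}]\label{lem:basic}
Let $G$ be a $\delta$-hyperbolic graph.
\begin{enumerate}
\item[$(i)$] If $c\in I(x,y)$, then $d(c,v)\le\max\{d(x,v)-d(x,c),\ d(y,v)-d(y,c)\}+2\delta$ for all $v$.
\item[$(ii)$] If $c$ is a middle vertex of $x,y$, then $d(c,v)+\lfloor d(x,y)/2\rfloor\le\max\{d(x,v),d(y,v)\}+2\delta$ for all $v$.
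\item[$(iii)$] If $y\in F(x)$, then $e(y)\ge diam(G)-2\delta$.
\end{enumerate}
If $G$ is $\tau$-thin, then $(i)$ and $(ii)$ hold with $\tau$ in place of $2\delta$.
\end{lemma}
\begin{proof}
Part $(i)$ is (\ref{eq:four}) with $u=c$, and it implies $(ii)$. Part $(iii)$ follows from (\ref{eq:four}) with $d(u,v)=diam(G)$, since both sums on the right are at most $d(x,y)+e(y)$. For the last claim, $(y|v)_x+(x|v)_y=d(x,y)$, so by symmetry assume $d(x,c)\le(y|v)_x$. A vertex $c'\in I(x,v)$ with $d(x,c')=d(x,c)$ gives $d(c,v)\le\tau+d(x,v)-d(x,c)$.
\end{proof}

Our randomized algorithms remove vertices from a set $W\subseteq V$ in rounds. The next lemma bounds the number of rounds. A \emph{chain} is a family of sets totally ordered by inclusion.

\begin{lemma}\label{lem:sample}
\mbox{}
\begin{enumerate}
\item[$(i)$] Suppose that each round, conditioned on the previous ones, removes at least $\gamma|W|$ vertices in expectation. Then $W$ is empty after $O(\gamma^{-1}\log n)$ rounds, in expectation and with high probability.
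\item[$(ii)$] Let every pair $(a,b)\in W^2$ be assigned a set $S(a,b)\subseteq W$ containing $a$ and $b$. If these sets can be split into $q$ chains, then a uniformly random pair has $\mathbb E|S(a,b)|\ge|W|/\sqrt{8q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ After $j$ rounds, $\Pr[W\neq\emptyset]\le\mathbb E|W|\le n(1-\gamma)^j$.

$(ii)$ Call a set small if it has fewer than $\sigma=|W|/\sqrt{2q}$ elements. The small sets of one chain all lie in the largest of them. As $a,b\in S(a,b)$, they are assigned to fewer than $\sigma^2$ pairs. So at most $q\sigma^2=|W|^2/2$ pairs are assigned a small set, and $\mathbb E|S(a,b)|\ge\sigma/2$.
\end{proof}

\section{Additive approximations of all vertex eccentricities}

\subsection{Covering by disks and right-sided error $2\delta$}
The right-sided estimates of~\cite{CDHVA,DG} rest on the bound $e(v)\le d(v,c)+e(c)$, that is, on covering $V$ by one disk. We use many disks. By Lemma~\ref{lem:basic}$(ii)$, a disk of radius $\lfloor d(a,b)/2\rfloor$ around a middle vertex of \emph{any} pair $a,b$ overestimates no eccentricity by more than $2\delta$. Few such disks are needed because there are many pairs and comparatively few centers.

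\begin{theorem}\label{th:main}
There is a Las Vegas algorithm which, given a $\delta$-hyperbolic graph $G$ but not $\delta$, computes in $O(m^{3/2}\log n)$ time integers $\lo(v)$ and $\up(v)$, for all $v\in V$, such that
\[
\lo(v)\le e(v)\le\up(v)\le\lo(v)+2\delta .
\]
With $2\delta+1$ in place of $2\delta$, the time is $O(m\sqrt n\log n)$.
\end{theorem}
\begin{proof}
Fix an ordering of $V$. For $(a,b)\in V^2$, let $\rho(a,b)=\lfloor d(a,b)/2\rfloor$, and let $c(a,b)$ be the first vertex of $I(a,b)$ at distance $\rho(a,b)$ from $a$. If $d(a,b)$ is even, let $K(a,b)=\{c(a,b)\}$. Otherwise, let $K(a,b)$ consist of $c(a,b)$ and its first neighbor at distance $\rho(a,b)$ from $b$. Thus $K(a,b)$ is a vertex or an edge, it consists of middle vertices of $a,b$, and the disk $D(K(a,b),\rho(a,b))$ contains $a$ and $b$.

Start with $W=V$ and $\lo=\up=0$. While $W\ne\emptyset$, perform the following round.
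\begin{enumerate}
\item Choose $a,b\in W$ independently and uniformly. Let $K=K(a,b)$ and $\rho=\rho(a,b)$.
\item For all $v\in V$, set $\lo(v):=\max\{\lo(v),d(v,a),d(v,b)\}$.
\item For all $v\in V$ and $c\in K$, set $\up(v):=\max\{\up(v),d(v,c)+\rho\}$.
\item Remove the vertices of $D(K,\rho)$ from $W$.
\end{enumerate}
A round uses at most four BFSs and takes $O(m)$ time.

Consider the final values. As $\lo(v)$ is a distance from $v$, we have $\lo(v)\le e(v)$. A vertex $w\in F(v)$ was removed in some round, and in that round $d(w,c)\le\rho$ for some $c\in K$. Hence $e(v)\le d(v,c)+\rho\le\up(v)$. By Lemma~\ref{lem:basic}$(ii)$, every value $d(v,c)+\rho$ in Step~3 is at most $\max\{d(v,a),d(v,b)\}+2\delta\le\lo(v)+2\delta$. Hence $\up(v)\le\lo(v)+2\delta$.

To count the rounds, let $S(a,b)=W\cap D(K(a,b),\rho(a,b))$. Disks with a common center are nested, so these sets split into at most $n+m$ chains. By Lemma~\ref{lem:sample}, there are $O(\sqrt m\log n)$ rounds.

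For the second statement, use $K=\{c(a,b)\}$ and $\rho=\lceil d(a,b)/2\rceil$ in Step~1. The disk still contains $a$ and $b$, and the bound on the values in Step~3 grows by one. There are now at most $n$ chains, and so $O(\sqrt n\log n)$ rounds.
\end{proof}

Hyperbolicity entered the proof only through Lemma~\ref{lem:basic}$(ii)$. So the same algorithm also halves the error $2\tau$ of~\cite{CDHVA}.

\begin{corollary}
Let $G$ be $\delta$-hyperbolic and $\tau$-thin. Without knowledge of $\delta$ or $\tau$, all eccentricities of $G$ can be approximated with right-sided error $\min\{2\delta,\tau\}$ in $O(m^{3/2}\log n)$ expected time.
\end{corollary}

\subsection{Covering by lenses in almost linear time}
The factor $\delta$ in the time bounds of~\cite{DG}, which may be linear in $n$, comes from the search for vertices $x,y$ with $x\in F(y)$ and $y\in F(x)$. Define the \emph{lens} of a pair by $L(a,b)=D(a,d(a,b))\cap D(b,d(a,b))$. That search looks for a single lens equal to $V$. It is enough to find several lenses whose union is $V$.

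\begin{theorem}\label{th:lens}
There is a Las Vegas algorithm which, given a $\delta$-hyperbolic graph $G$ but not $\delta$, computes in $O(m\log n)$ time integers $\lo(v)$ and $\up(v)$, for all $v\in V$, such that
\[
e(v)-2\delta\le\lo(v)\le e(v)\le\up(v)\le\lo(v)+4\delta+1 .
\]
\end{theorem}
\begin{proof}
Start with $W=V$. In each round, choose $a,b\in W$ independently and uniformly, find a middle vertex $c$ of $a,b$ and the value $R=\max_{w\in L(a,b)}d(c,w)$, and remove $L(a,b)$ from $W$. This takes three BFSs. When $W$ is empty, let $\lo(v)$ and $\up(v)$ be the maxima over all rounds of $\max\{d(v,a),d(v,b)\}$ and of $d(v,c)+R$, respectively.

By (\ref{eq:four}), all $v\in V$ and $w\in L(a,b)$ satisfy
\begin{equation}\label{eq:lens}
d(v,w)\le\max\{d(v,a),d(v,b)\}+2\delta .
\end{equation}
The chosen lenses cover $V$, so $e(v)-2\delta\le\lo(v)\le e(v)\le\up(v)$. Taking $v=c$ in (\ref{eq:lens}) gives $R\le\lceil d(a,b)/2\rceil+2\delta$. With Lemma~\ref{lem:basic}$(ii)$, this yields $d(v,c)+R\le\lo(v)+4\delta+1$.

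Among any three vertices, not necessarily distinct, the one opposite to a largest of the three distances lies in the lens of the other two. By symmetry, independent uniform $a,b,w\in W$ satisfy $w\in L(a,b)$ with probability at least $1/3$. By Lemma~\ref{lem:sample}$(i)$, there are $O(\log n)$ rounds.
\end{proof}

\subsection{Eccentricity approximating spanning trees in linear time}
The algorithm of~\cite[Theorem 8]{DG} repeatedly moves to a furthest vertex and roots a BFS-tree between the last two vertices visited. Each extra move lowers the error bound by one. We keep this scheme and its analysis, but use the move at which the eccentricity grew least.

\begin{theorem}\label{th:tree}
Let $G$ be a $\delta$-hyperbolic graph and $k\ge1$ an integer. In deterministic $O(km)$ time one can compute all eccentricities with left-sided error $2\delta+\lfloor2\delta/k\rfloor$, and a spanning tree $T$ such that, for all $v\in V$,
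\[
e_G(v)\le e_T(v)\le e_G(v)+4\delta+\max\{1,\lfloor2\delta/k\rfloor\}.
\]
\end{theorem}
\begin{proof}
Take any vertex $u_0$, and let $u_{i+1}\in F(u_i)$ for $0\le i\le k$. By Lemma~\ref{lem:basic}$(iii)$,
\[
diam(G)-2\delta\le e(u_1)\le\dots\le e(u_{k+1})\le diam(G).
\]
Choose $i\in\{1,\dots,k\}$ minimizing $\eta=e(u_{i+1})-e(u_i)$. Then $\eta\le\lfloor2\delta/k\rfloor$. Put $x=u_i$, $y=u_{i+1}$ and $p=d(x,y)$, so that $e(x)=p$ and $e(y)=p+\eta$. For any $v$, inequality (\ref{eq:four}) with $u\in F(v)$ gives
\begin{equation}\label{eq:eta}
e(v)\le\max\{d(v,x)+\eta,\ d(v,y)\}+2\delta .
\end{equation}
So $\max\{d(v,x),d(v,y)\}$ is the required left-sided estimate.

Let $c\in I(x,y)$ have $d(x,c)=\lfloor p/2\rfloor$, and let $T$ be a BFS-tree rooted at $c$. By (\ref{eq:eta}), $e(c)\le\lfloor p/2\rfloor+\max\{1,\eta\}+2\delta$. By Lemma~\ref{lem:basic}$(ii)$, $d(v,c)\le e(v)-\lfloor p/2\rfloor+2\delta$. Therefore
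$e(v)\le e_T(v)\le d(v,c)+e(c)\le e(v)+4\delta+\max\{1,\eta\}$.
\end{proof}

In particular, for every fixed $\epsilon>0$, a spanning tree with error $(4+\epsilon)\delta+1$ is found in $O(m)$ time.

\section{Finding a vertex with small eccentricity}
Let $z\in V$, $x\in F(z)$ and $y\in F(x)$. It is known~\cite{DDHV,DG} that a suitable middle vertex of $x,y$ has eccentricity at most $rad(G)+3\delta$. We get a better bound by walking from $x$ towards $z$, and using $y$ only to decide when to stop.

\begin{lemma}\label{lem:back}
Let $G$ be a $\delta$-hyperbolic graph, $x\in F(z)$, $y\in F(x)$ and $p=d(x,y)$. There is a vertex $c_0\in I(x,z)$ with $d(x,c_0)=\lceil p/2\rceil$, and any such vertex has $e(c_0)\le\lceil p/2\rceil+2\delta$.
\end{lemma}
\begin{proof}
The vertex exists because $p\le2e(z)=2d(x,z)$. Every vertex $v$ satisfies $d(x,v)-d(x,c_0)\le p-\lceil p/2\rceil$ and $d(z,v)-d(z,c_0)\le d(z,x)-d(z,c_0)=\lceil p/2\rceil$. Apply Lemma~\ref{lem:basic}$(i)$.
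\end{proof}

This bound is weakest when $p$ is close to $2rad(G)$. In that case, however, the candidates for a central vertex are close to each other. Balancing the two effects gives part $(ii)$ below.

\begin{theorem}\label{th:rad}
Let $G$ be a $\delta$-hyperbolic graph.
\begin{enumerate}
\item[$(i)$] A vertex of eccentricity at most $rad(G)+2\delta$ can be found in deterministic $O(m)$ time.
\item[$(ii)$] A vertex of eccentricity at most $rad(G)+(3\delta+1)/2$ can be found by a Las Vegas algorithm in $O(m\sqrt n\log^2n)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$ Two BFSs give $x,y,p,c_0$ as in Lemma~\ref{lem:back}, and $\lceil p/2\rceil\le rad(G)$.

$(ii)$ We describe a test which, given an integer $r\ge0$, either correctly reports $rad(G)>r$ or returns a vertex of eccentricity at most $r+(3\delta+1)/2$. Start with $W=D(x,r)\cap D(y,r)$. While $W\ne\emptyset$, choose $a,b\in W$ independently and uniformly, and do the following.
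\begin{itemize}
\item If $D(a,r)\cup D(b,r)=V$, let $c$ be a middle vertex of $a,b$. Return whichever of $c,c_0$ has the smaller eccentricity.
\item Otherwise, let $t$ be the first vertex, in a fixed ordering, outside $D(a,r)\cup D(b,r)$. Remove $S(a,b)=W\setminus D(t,r)$ from $W$.
\end{itemize}
The set $W$ always contains all vertices of eccentricity at most $r$. If it becomes empty, we report $rad(G)>r$.

Suppose a vertex is returned. Since $a,b\in D(x,r)\cap D(y,r)$, inequality (\ref{eq:four}) gives $d(a,b)\le2r-p+2\delta$. Every vertex is within distance $r$ of $a$ or $b$, so $e(c)\le r+\lceil d(a,b)/2\rceil$. With Lemma~\ref{lem:back},
\[
e(c)+e(c_0)\le r+\frac{2r-p+2\delta+1}{2}+\frac{p+1}{2}+2\delta=2r+3\delta+1 .
\]
Hence the test is correct.

For the running time, put $S(a,b)=W$ when the pair $(a,b)$ ends the test. Then $a,b\in S(a,b)$ for all pairs, and there are at most $n+1$ different sets $S(a,b)$. By Lemma~\ref{lem:sample}, the test has $O(\sqrt n\log n)$ rounds, each taking $O(m)$ time.

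Finally, use binary search. Maintain integers $r_1<r_2$ such that $rad(G)>r_1$ and a vertex of eccentricity at most $r_2+(3\delta+1)/2$ is known. Initially $r_1=0$ and $r_2=n$. After $O(\log n)$ tests, $r_2=r_1+1\le rad(G)$.
\end{proof}

\section{Lower bounds on the additive error}\label{sec:lower}
A \emph{query algorithm} knows $V$ and learns about $G$ only through queries. A query at a vertex $x$ returns the distances from $x$ to all vertices. The algorithm may be adaptive and randomized, and it must give an acceptable output with probability at least $2/3$. The algorithms of Theorems~\ref{th:main}, \ref{th:lens} and~\ref{th:rad} are of this kind, with $O(1)$ queries per round. We use the following standard observation.

\begin{lemma}\label{lem:adv}
Let $G$ be a graph and $G'$ a random graph on the same vertex set. Suppose that no output is ever acceptable for both $G$ and $G'$, and that each fixed query has different answers in $G$ and $G'$ with probability at most $\epsilon$. Then a query algorithm for these graphs makes at least $1/(3\epsilon)$ queries in the worst case.
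\end{lemma}
\begin{proof}
Run the algorithm on $G$ and $G'$ with the same random bits. With probability at least $1/3$ both outputs are acceptable, and hence different. This requires some query of the run on $G$ to have a different answer in $G'$. Those queries are independent of $G'$, so the union bound applies.
\end{proof}

\subsection{Errors smaller than $2\delta$}\label{sec:two}
Fix an integer $\delta\ge1$. Let $\mathcal F$ be a family of nonempty subsets of a finite set $U$ of \emph{points}, in which at most one pair of sets is disjoint. Call that pair, if it exists, \emph{special}. Let $H$ be the graph on $\{o\}\cup U\cup\mathcal F$ in which each point is adjacent to $o$ and to the sets containing it. We call the vertices of $H$ \emph{letters}, and write $xy$ for $d_H(x,y)$ and $|x|$ for $d_H(o,x)$.

The graph $H$ is bipartite, with $U$ as one side. The special pair is at distance $4$, and a set and a point outside it are at distance $3$. All other distances are at most $2$. Order the letters partially by putting $o$ below all others and each point below the sets containing it.

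A \emph{word} is a sequence of letters $p_1\ge p_2\ge\dots\ge p_\delta$. Let $G(\mathcal F)$ be the graph on all words in which two words are adjacent if they differ in exactly one position and their letters there are adjacent in $H$.

\begin{lemma}\label{lem:iso}
In $G(\mathcal F)$, any two words satisfy $d(p,q)=\sum_{i=1}^\delta p_iq_i$.
\end{lemma}
\begin{proof}
Clearly $d(p,q)$ is at least the sum. For the converse it suffices, when $p\ne q$, to decrease the sum by moving one of the words along an edge. Let $i$ be the last position where they differ, and let $z=p_{i+1}=q_{i+1}$, with $z=o$ if $i=\delta$. Sets are maximal letters, so $z$ is not a set.

If $z$ is a point, then one of $p_i,q_i$ is a set containing $z$, and the other is $z$ or another such set. Replace the former by $z$. If $z=o$ and one of $p_i,q_i$ is a set, replace it by its neighbor on a shortest path to the other. In the remaining case, $z=o$, neither letter is a set, and one of them is a point. Replace it by $o$. In each case the new letter lies between $z$ and the old one, so we obtain an adjacent word, and the sum decreases.
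\end{proof}

\begin{lemma}\label{lem:words}
The graph $G(\mathcal F)$ is $\delta$-hyperbolic.
\end{lemma}
\begin{proof}
For four words $p,q,r,s$, put
\[
S_i=p_iq_i+r_is_i,\qquad A_i=S_i-p_ir_i-q_is_i,\qquad B_i=S_i-p_is_i-q_ir_i .
\]
By Lemma~\ref{lem:iso}, we must show that $\sum A_i\le2\delta$ or $\sum B_i\le2\delta$. This is clear if $A_i+B_i\le4$ for all $i$. As $H$ is bipartite, all $A_i$ and $B_i$ are even. So fix $i$ with $A_i+B_i\ge6$. Exchanging $r$ and $s$ if necessary, assume $A_i\ge4$. We show that $B_j\le2$ for all $j$.

Suppose that $B_j\ge4$. By the triangle inequality, $B_l\le2\min\{p_lq_l,r_ls_l,p_lr_l,q_ls_l\}$ for every $l$. Hence
\begin{equation}\label{eq:far}
p_jq_j,\ \ r_js_j,\ \ p_jr_j,\ \ q_js_j\ \ge2 .
\end{equation}
Below we freely replace $(p,q,r,s)$ by $(q,p,s,r)$, $(r,s,p,q)$ or $(s,r,q,p)$, which changes no $A_l$ or $B_l$. In Cases 1 and 2, neither $\{p_i,q_i\}$ nor $\{r_i,s_i\}$ is special, so $S_i\le6$.

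\smallskip\noindent\emph{Case 1: $p_i=r_i$ or $q_i=s_i$.}
Then $B_i\le0$ and $A_i\ge6$. This forces $p_i=r_i$, $q_i=s_i$ and $p_iq_i=3$. Say $p_i$ is a set and $q_i$ is a point. If $j\le i$, then $p_j=r_j$. If $j>i$, then $q_j,s_j\in\{q_i,o\}$. Both contradict (\ref{eq:far}).

\smallskip\noindent\emph{Case 2: $p_i\ne r_i$ and $q_i\ne s_i$.}
Then $A_i\ge4$ forces $p_iq_i=r_is_i=3$ and $p_ir_i=q_is_i=1$. We may assume that $p_i,s_i$ are distinct sets and that $r_i\in p_i$ and $q_i\in s_i$ are distinct points.

Let $j\ge i$. If $q_j=o$ or $r_j=o$, then (\ref{eq:far}) forces $(p_j,q_j,r_j,s_j)=(p_i,o,o,s_i)$. Otherwise $q_j=q_i$ and $r_j=r_i$, and (\ref{eq:far}) forces $p_j$ and $s_j$ to be points. Either way, $S_j\le4$ and $p_js_j+q_jr_j\ge2$, so $B_j\le2$, a contradiction.

Let $j<i$. Then $p_j=p_i$ and $s_j=s_i$. By (\ref{eq:far}), $r_j$ is a set that meets $p_j$ and differs from it, and $q_j$ is a set that meets $s_j$ and differs from it. Since $p_js_j\ge2$, we have $S_j\ge6$. So one of $\{p_j,q_j\}$ and $\{r_j,s_j\}$ is special, say the first. Then $r_j\notin\{p_j,q_j\}$. Hence $S_j=6$ and $q_jr_j\ge2$, so $B_j\le2$, a contradiction.

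\smallskip\noindent\emph{Case 3: $\{p_i,q_i\}$ is special.}
Since $p_ir_i+r_iq_i\ge4$ and $p_is_i+s_iq_i\ge4$, we have $6\le A_i+B_i\le2\,r_is_i$. If $r_is_i=4$, then $A_i\ge4$ gives $r_i=p_i$ and $s_i=q_i$. If $r_is_i=3$, we may assume that $r_i$ is a point outside the set $s_i$. Then $r_i\in p_i$, for otherwise $A_i\ge4$ gives $s_i=q_i$ and $(A_i,B_i)=(4,0)$. So in both situations $r_i\le p_i$, and $s_i$ is a set other than $p_i$.

Let $j\ge i$. All letters $x\le p_i$ and $y\le q_i$ satisfy $xy=|x|+|y|$. Therefore
\[
B_j=|p_j|-|r_j|+r_js_j-p_js_j\le|p_j|+|s_j|-p_js_j .
\]
The right side reaches $4$ only if $p_j$ and $s_j$ are the same set. Then $p_i=s_i$, a contradiction.

Let $j<i$. Then $(p_j,q_j,s_j)=(p_i,q_i,s_i)$. By (\ref{eq:far}), $r_j$ is a set that meets $p_j$ and differs from it, so $r_j\notin\{p_j,q_j\}$. Hence $S_j\le6$, $q_jr_j\ge2$ and $p_js_j\ge2$, so $B_j\le2$, a contradiction.
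\end{proof}

\begin{theorem}\label{th:two}
For every integer $\delta\ge1$ and infinitely many $n$, the following holds. A query algorithm that approximates the diameter of $n$-vertex $\delta$-hyperbolic graphs with left-sided error less than $2\delta$, or with right-sided error less than $2\delta$, makes $\Omega(n/(\delta^2\log n))$ queries. The same is true for approximating all eccentricities.
\end{theorem}
\begin{proof}
Split the $h$-element subsets of a $2h$-element set into $N=\frac12\binom{2h}{h}$ complementary pairs. For $1\le i\le N$, introduce two new points $a_i,b_i$, and add $a_i$ to both sets of the $i$th pair. Call the resulting sets $X_i,Y_i$, and let $\mathcal F_0$ be the family of all of them. Its sets pairwise intersect. Obtain $\mathcal F_i$ from $\mathcal F_0$ by replacing $a_i$ with $b_i$ in $Y_i$. Its only disjoint pair is $\{X_i,Y_i\}$.

For $0\le i\le N$, obtain $G_i$ from $G(\mathcal F_i)$ by attaching a pendant path of length $\delta$ to every word $(X,\dots,X)$ with $X\in\mathcal F_i$. Attaching a leaf preserves (\ref{eq:four}): among four distinct vertices, replacing the leaf by its neighbor lowers all three sums by one. So every $G_i$ is $\delta$-hyperbolic. By Lemma~\ref{lem:iso}, $diam(G_0)\le4\delta$ and $diam(G_i)\ge6\delta$ for $i\ge1$. Thus no output is acceptable for both $G_0$ and $G_i$.

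Identify $V(G_0)$ with $V(G_i)$ by replacing $a_i$ with $b_i$ in the words that contain $Y_i$. Say that a vertex \emph{has index $i$} if it is a word containing one of $X_i,Y_i,a_i,b_i$, or lies on a path attached to such a word. Every vertex has at most one index. A letter other than these four has the same distances to all letters for $\mathcal F_0$ and for $\mathcal F_i$, and it is equally far from $a_i$ and $b_i$. By Lemma~\ref{lem:iso}, only a query at a vertex of index $i$ can distinguish $G_0$ from $G_i$.

Lemma~\ref{lem:adv}, with $i\in\{1,\dots,N\}$ uniformly random, shows that $N/3$ queries are needed. A word contains at most one set and at most one point, and the point lies in the set if both occur. Hence $N\le n=O(\delta^2Nh)=O(\delta^2N\log N)$, which gives the bound. Finally, the maximum of the estimates of all eccentricities estimates the diameter with the same error.
\end{proof}

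By Theorem~\ref{th:rad}$(ii)$, the analogue of Theorem~\ref{th:two} for the radius is false for every integer $\delta\ge2$.

\subsection{Spanning trees and right-sided errors smaller than $4\delta$}
Fix an integer $\delta\ge3$. Put $\theta=2\delta-4$ and $M=4^\theta$, and let $N>M$. We write $\|\cdot\|$ for the maximum norm. The vertices of the graph $\Gamma$ are the vectors $x\in\mathbb Z_{\ge0}^N$ such that
\[
x_i+x_j\le2\theta\ \text{ for all } i\ne j,\qquad\text{and}\qquad w(x):=\sum_{i}(2^{x_i}-1)\le M .
\]
Two vertices $x,y$ are adjacent if $\|x-y\|=1$ and
\begin{equation}\label{eq:rule}
x_i+x_j\ge\theta\quad\text{whenever } y_i>x_i \text{ and } y_j<x_j .
\end{equation}
The relation is symmetric, since $x_i+x_j=y_i+y_j$ for such $i,j$. Every vertex has at most $M$ nonzero coordinates. Let $z^i$ be the vertex with $2\theta$ in coordinate $i$ and $0$ elsewhere.

\begin{lemma}\label{lem:dist}
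Any two vertices $x,y$ of $\Gamma$ satisfy the following.
\begin{enumerate}
\item[$(i)$] $\|x-y\|\le d(x,y)\le\max\{\|x-y\|,\theta\}+2$, and $d(x,y)\le2\theta+1$.
\item[$(ii)$] $d(x,y)\ge\min\{(y_i-x_i)+(x_j-y_j),\ \theta-x_i-y_j\}$ for all $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ The lower bound is clear. Obtain $a$ from $x$, and $b$ from $y$, by decreasing all positive coordinates by one. Then $d(x,a)\le1$, $d(y,b)\le1$ and $w(a),w(b)\le M/2$. Let $T=\max\{\|a-b\|,\theta\}$. As $\|a-b\|\le\min\{\|x-y\|,2\theta-1\}$, it suffices to show $d(a,b)\le T$. For $s=0,\dots,T$, define a vector $g(s)$ by
\[
g_i(s)=\max\Big\{a_i-s,\ \ b_i-(T-s),\ \ \min\{a_i+s,\ b_i+T-s,\ \theta,\ \max\{a_i,b_i\}\}\Big\}.
\]
Then $g(0)=a$, $g(T)=b$ and $\|g(s+1)-g(s)\|\le1$. Moreover,
\begin{equation}\label{eq:g}
0\le g_i(s)\le\min\{a_i+s,\ b_i+T-s,\ \max\{a_i,b_i\}\}.
\end{equation}

We check that $g(s)$ is a vertex. By (\ref{eq:g}), $w(g(s))\le w(a)+w(b)\le M$. If $g_i(s)>\theta$, then $g_i(s)$ equals $a_i-s$ or $b_i-(T-s)$. In that case (\ref{eq:g}) gives $g_i(s)+g_j(s)\le\max\{a_i+a_j,b_i+b_j\}\le2\theta$ for all $j\ne i$. Two coordinates that are both at most $\theta$ need no check.

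It remains to verify (\ref{eq:rule}) for $g(s)$ and $g(s+1)$. Suppose $g_i(s)<\min\{s,\theta\}$. Then the inner minimum in $g_i(s)$ equals $b_i+T-s$ or $\max\{a_i,b_i\}$, and (\ref{eq:g}) gives $g_i(s+1)\le g_i(s)$. So a coordinate $i$ that increases has $g_i(s)\ge\min\{s,\theta\}$. By symmetry, a coordinate $j$ that decreases has $g_j(s+1)\ge\min\{T-s-1,\theta\}$, and thus $g_j(s)\ge\min\{T-s,\theta\}$. Since $T\ge\theta$, we get $g_i(s)+g_j(s)\ge\theta$.

$(ii)$ Consider a shortest $(x,y)$-path. If one of its vertices $g$ has $g_i+g_j\ge\theta$, then $d(x,y)\ge(g_i-x_i)+(g_j-y_j)\ge\theta-x_i-y_j$. Otherwise, by (\ref{eq:rule}), each edge of the path changes $g_i-g_j$ by at most one, so $d(x,y)\ge(y_i-y_j)-(x_i-x_j)$.
\end{proof}

\begin{lemma}\label{lem:gamma}
The graph $\Gamma$ is $\delta$-hyperbolic.
\end{lemma}
\begin{proof}
In any metric space, the two sums on the right of (\ref{eq:four}) add up to at least $2\max\{d(u,v),d(x,y)\}$. This gives the known fact (see~\cite{CCL}) that (\ref{eq:four}) can fail only if both distances on its left exceed $2\delta$.

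So let $S=d(u,x)+d(v,y)$, where both terms exceed $2\delta=\theta+4$. We must show that one of the two other distance sums is at least $S-\theta-4$. By Lemma~\ref{lem:dist}$(i)$, after exchanging names within the two pairs if necessary, there are $i,j$ with
\[
S\le(u_i-x_i)+(v_j-y_j)+4 .
\]
Put $\xi=(y_i-x_i)+(x_j-y_j)$. Then
$d(u,y)+d(v,x)\ge(u_i-y_i)+(v_j-x_j)\ge S-\xi-4$, which suffices if $\xi\le\theta$.

If $\xi>\theta$, then $i\ne j$, and Lemma~\ref{lem:dist}$(ii)$ gives $d(x,y)\ge\theta-x_i-y_j$. Also, $d(u,v)\ge v_j-u_j\ge v_j+u_i-2\theta$. Adding these, $d(u,v)+d(x,y)\ge S-\theta-4$.
\end{proof}

\begin{theorem}\label{th:four}
Let $\delta\ge3$ be a fixed integer.
\begin{enumerate}
\item[$(i)$] There is a $\delta$-hyperbolic graph $G$ with $rad(G)\ge4\delta-8$ and $diam(G)\le4\delta-7$. Every spanning tree $T$ of $G$ has a vertex $v$ with $e_T(v)\ge e_G(v)+4\delta-10$.
\item[$(ii)$] Suppose that a query algorithm returns upper bounds on all eccentricities of every graph, with error at most $4\delta-10$ on $\delta$-hyperbolic graphs. Then, for infinitely many $n$, it makes $\Omega(n^{1/M})$ queries, where $M=16^{\delta-2}$.
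\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$ Take $G=\Gamma$. Every vertex $x$ has a zero coordinate $i$, and then $d(x,z^i)\ge2\theta$. Thus $rad(G)\ge2\theta$, while $diam(G)\le2\theta+1$ by Lemma~\ref{lem:dist}. A spanning tree $T$ has $diam(T)\ge2rad(T)-1\ge4\theta-1$. So an end $v$ of a longest path of $T$ has $e_T(v)-e_G(v)\ge2\theta-2=4\delta-10$.

$(ii)$ Let $G$ have vertex set $V(\Gamma)\times\{0,1\}$, with distinct vertices $(x,\alpha)$ and $(y,\beta)$ adjacent when $d_\Gamma(x,y)\le1$. The distance between distinct vertices is $\max\{1,d_\Gamma(x,y)\}$. Hence $diam(G)\le2\theta+1$. The graph $G$ is $\delta$-hyperbolic, because its distances above $2\delta$ agree with those of $\Gamma$ and its other distances are no smaller.

For $i\ne j$, define
\[
P=\{(x,1):x_i>0,\ x_j=0\},\quad Q=\{(x,1):x_i=0,\ x_j>0\},\quad Z=\{(x,\alpha):x_i=x_j=0\}.
\]
Obtain $G_{ij}$ from $G$ by deleting all edges from $P$ to vertices outside $P\cup Z$, and all edges from $Q$ to vertices outside $Q\cup Z$.

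We claim that the distance from $(x,\alpha)\in Z$ to any vertex $(y,\beta)$ is unchanged. In particular, $G_{ij}$ is connected. The claim is clear if $x=y$. Otherwise, take a shortest $(x,y)$-path in $\Gamma$. If $(y,\beta)\notin P\cup Q$, give its inner vertices the bit $0$; the resulting path avoids $P\cup Q$. If $(y,\beta)\in P$, first set coordinate $j$ to zero along the path. This fixes both ends, maps vertices to vertices, and maps adjacent vertices to adjacent or equal ones. Then give the inner vertices the bit $1$; the resulting walk stays in $P\cup Z$. The case $(y,\beta)\in Q$ is symmetric, and the claim follows.

Every path of $G_{ij}$ from $(z^i,1)$ to $(z^j,1)$ meets $Z$, so it has length at least $4\theta$. An output acceptable for $G_{ij}$ therefore contains a value of at least $4\theta$. All values in an output acceptable for $G$ are at most $(2\theta+1)+(4\delta-10)=4\theta-1$.

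For a uniformly random pair $i\ne j$, a fixed vertex lies outside $Z$ with probability at most $2M/N$. By Lemma~\ref{lem:adv}, at least $N/(6M)$ queries are needed. It remains to note that $n\le2(2\theta N+1)^M$.
\end{proof}

Part $(i)$ also shows that two known structural bounds are sharp up to additive constants. The first is $2rad(G)-diam(G)\le4\delta+1$~\cite{CDEHV}. The second is $\alpha(G)\le2\delta$ (see~\cite{DGgap}). Here the \emph{Helly-gap} $\alpha(G)$ is the least $\alpha$ such that any pairwise intersecting disks have a common vertex once their radii are increased by $\alpha$.

\begin{corollary}
For every integer $\delta\ge3$, some $\delta$-hyperbolic graph $G$ has $2rad(G)-diam(G)\ge4\delta-9$ and $\alpha(G)\ge2\delta-5$.
\end{corollary}
\begin{proof}
Take $G=\Gamma$. The first inequality follows from Theorem~\ref{th:four}$(i)$. All disks of radius $\theta+1$ pairwise intersect, so $\theta+1+\alpha(G)\ge rad(G)\ge2\theta$.
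\end{proof}

\section*{Appendix}
\textbf{List of notations}

\medskip
\begin{tabular}{ll}
$n$, $m$ & numbers of vertices and edges\\
$\lo(v)$, $\up(v)$ & computed lower and upper bounds on the eccentricity $e(v)$\\
$F(v)$ & vertices at distance $e(v)$ from $v$\\
$I(x,y)$ & union of all shortest $(x,y)$-paths\\
$D(K,r)$ & disk of radius $r$ around $K$\\
$L(a,b)$ & lens $D(a,d(a,b))\cap D(b,d(a,b))$\\
$\delta$, $\tau$ & bounds on the hyperbolicity and the thinness\\
$G(\mathcal F)$, $\Gamma$ & the graph of words and the graph of vectors from Section~\ref{sec:lower}
\end{tabular}

\end{document}
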